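\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{times}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Rank-One Approximations\\ to Roy's Largest Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnstone and Nadler approximated the distribution of Roy's largest root under rank-one alternatives by combinations of $\chi^2$ and $F$ variates, in five classical Gaussian problems. Their derivation uses analytic perturbation series, and part of its error analysis is heuristic. We prove all five approximations from one Schur complement and one least squares regression. When the covariance is estimated, the largest root equals a rational function of six independent $\chi^2$ variates, plus a non-negative remainder of order the inverse of the signal strength. This gives rigorous error terms of smaller order than those stated before, and corrects an additive constant in the mean.
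\end{abstract}

\section{An example}

Suppose that a linear hypothesis is to be tested in a Gaussian regression with $m$ responses and unknown error covariance $\Sigma$. The data reduce to two independent Wishart matrices,
\[
H\sim W_m(n_H,\Sigma,\Omega),\qquad E\sim W_m(n_E,\Sigma),
\]
and Roy's test rejects when the largest eigenvalue $\ell_1(E^{-1}H)$ is large. For $\Omega$ of rank one, Johnstone and Nadler \cite{JN} approximated this eigenvalue by two independent $F$ variates and a constant. Here is their result with the errors written out. We keep their numbering, and all references to \cite{JN} are to the arXiv version.

\setcounter{proposition}{3}
\begin{proposition}\label{p4}
Let $H$ and $E$ be as above, with $m>1$ and $\nu=n_E-m>1$. Let $\Omega$ have rank one, with non-zero eigenvalue $\omega$, and put
\begin{equation}\label{consts}
c_1=\frac{n_H}{\nu+1},\qquad c_2=\frac{m-1}{\nu+2},\qquad c_3=\frac{m-1}{\nu(\nu-1)}.
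\end{equation}
Then
\begin{equation}\label{main}
\ell_1(E^{-1}H)=c_1F_{n_H,\nu+1}(\omega)+c_2F_{m-1,\nu+2}+c_3+\Delta+R,
\end{equation}
where the two $F$ variates are independent and the errors satisfy the following.
\begin{itemize}
\item[(a)] $R\ge0$, and $R=O_p(\omega^{-1})$ as $\omega\to\infty$ with $m,n_H,n_E$ fixed.
\item[(b)] The law of $\Delta$ depends only on $m,n_H,n_E$. Its mean is $(n_H-1)c_3$ and, if $\nu>3$,
\begin{equation}\label{varbound}
\var\Delta\le\frac{4\nu m^2+2mn_H(m+n_H)+4m^2n_H^2/\nu}{\nu(\nu-1)(\nu-2)(\nu-3)}.
\end{equation}
\end{itemize}
\end{proposition}

The proposition is a rearrangement of the identity
\begin{equation}\label{rep}
\ell_1(E^{-1}H)=\frac{A+B+D\,(1+B'/S')}{S}+R,
\end{equation}
in which the six variates
\begin{equation}\label{six}
A\sim\chi^2_1(\omega),\quad B,\,B'\sim\chi^2_{m-1},\quad D\sim\chi^2_{n_H-1},\quad S\sim\chi^2_{\nu+1},\quad S'\sim\chi^2_{\nu+2}
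\end{equation}
are independent. The fraction in \eqref{rep} is a Rayleigh quotient, and its law can be found exactly.

\section{Introduction}

Roy's test \cite{Roy} is the union-intersection test in each of the five problems that make up James' classification \cite{James}. Table \ref{cases} lists their rank-one versions. The problems with one Wishart matrix come first. The three with two matrices differ only in how the non-centrality $\omega$ is generated.

\begin{table}[h]
\centering
\begin{tabular}{clll}
Case & Problem & Covariance & Signal strength\\[3pt]
1 & Signal detection & known & $\lambda_H$\\
2 & Linear hypothesis & known & $\omega$\\
3 & Signal detection & estimated & $\omega\sim\lambda_H\chi^2_{n_H}$\\
4 & Linear hypothesis & estimated & $\omega$ non-random\\
5 & Canonical correlation & estimated & $\omega\sim\{\rho^2/(1-\rho^2)\}\chi^2_n$
\end{tabular}
\caption{The five problems. Given $\omega$, Cases 3 and 5 are instances of Case 4.}
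\label{cases}
\end{table}

Under the null hypothesis, the law of $\ell_1$ can be computed exactly \cite{Chiani} or approximated by the Tracy--Widom law \cite{J08}. Under the alternative, there are limit theorems in growing dimension \cite{Jiang} and determinantal formulas for complex data \cite{DAES}.

Johnstone and Nadler instead fix the dimension and degrees of freedom and let the signal grow. They appeal to analytic perturbation theory and solve two recursions for the Taylor coefficients of the leading eigenvalue and eigenvector, one for each type of problem. With two matrices, they identify the terms through the law of a $2\times2$ block of an inverse Wishart matrix. They then estimate the discarded terms by inverse Wishart moment formulas and a heuristic argument based on the Mar\v{c}enko--Pastur law. The complex case was treated by the same expansion in \cite{DNS}. We know of no other proof.

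\smallskip
\textit{Contributions of the paper.} We replace both recursions by one inequality for the largest eigenvalue of $yy^T+G$, Lemma \ref{schur}. With two matrices, we put the whole of the observation that carries the signal into $y$, noise included. Rotational invariance then absorbs the cross term between signal and noise, which is the largest error in \cite{JN}. The remaining distribution theory is that of an ordinary regression, Lemma \ref{regr}. The appendices contain all the proofs.

The approximations are due to Johnstone and Nadler. So are two steps that we reuse: the rotation that exposes the three $\chi^2$ variates in Cases 1 and 2, and the conditioning that reduces Case 5 to Case 4. Both lemmas are classical in substance. The first is a residual bound of Kato--Temple type \cite{Kato}, proved by a Schur complement as in \cite{Mathias}. Forms of the second are familiar in adaptive detection \cite{RMB,KR}. Placing a rank-one mean in a single observation is a standard reduction \cite{Anderson}, and successive rotations of rows and columns underlie the bidiagonal models of \cite{BV}. What appears to be new is \eqref{rep} and the proof that it provides.

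\section{Definitions and Two Applications}\label{defs}

If the $n\times m$ matrix $X$ has mean $M$ and independent Gaussian rows with covariance $\Sigma$, we write $X^TX\sim W_m(n,\Sigma,\Omega)$ with $\Omega=\Sigma^{-1/2}M^TM\Sigma^{-1/2}$, omitting $\Omega$ when it is zero. A \emph{standard Gaussian} matrix or vector has independent $N(0,1)$ entries. We set $\chi^2_0=0$ and $F_{a,b}(\omega)=\{\chi^2_a(\omega)/a\}/(\chi^2_b/b)$, with numerator and denominator independent. As in \cite{JN}, an equation such as \eqref{main} means that a variable with the law of $\ell_1$ can be constructed so that the equation holds.

\medskip
\textit{Signal Detection.} A Gaussian signal in direction $v$, observed $n_H$ times, gives the data matrix
\[
X=\lambda_H^{1/2}fv^T+N\Sigma^{1/2},
\]
where $f$ and $N$ are independent and standard Gaussian. Then $H=X^TX\sim W_m(n_H,\Sigma+\lambda_Hvv^T)$. Normalize $v$ so that $v^T\Sigma^{-1}v=1$. Given $f$, the matrix $H$ is non-central Wishart, and its non-centrality has rank one with $\omega=\lambda_H\|f\|^2$.

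\medskip
\textit{Analysis of Variance.} Take $p$ groups of sizes $n_k$, with total size $n$ and means $s_k\mu$. The between-group and within-group matrices have $n_H=p-1$ and $n_E=n-p$. The non-centrality has rank one, with $\omega=\mu^T\Sigma^{-1}\mu\sum_k n_k(s_k-\bar s)^2$ and $\bar s=\sum_kn_ks_k/n$.

\section{The Distribution of the Largest Root}

We start with known covariance, which may be taken to be $\sigma^2I$. In the next two statements $\|v\|=1$, and $m$ and $n_H$ are fixed.

\setcounter{proposition}{0}
\begin{proposition}\label{p1}
Let $H\sim W_m(n_H,\sigma^2I+\lambda_Hvv^T)$. As $\sigma^2/\lambda_H\to0$,
\begin{equation}\label{one}
\ell_1(H)=a+\sigma^2B+\sigma^4BD/a+O_p(\sigma^6/\lambda_H^2),
\end{equation}
where $a\sim(\lambda_H+\sigma^2)\chi^2_{n_H}$, $B\sim\chi^2_{m-1}$ and $D\sim\chi^2_{n_H-1}$ are independent.
\end{proposition}

\begin{proposition}\label{p2}
Let $H\sim W_m(n_H,\sigma^2I,(\omega/\sigma^2)vv^T)$. Then Proposition \ref{p1} holds with $\omega$ in place of $\lambda_H$ and with $a\sim\sigma^2\chi^2_{n_H}(\omega/\sigma^2)$.
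\end{proposition}

\begin{remark}
These statements cover both limits considered in \cite{JN}. The errors given there are $o_p(\sigma^4)$ as $\sigma\to0$, and $o_p(\lambda_H^{-1})$ or $o_p(\omega^{-1})$ for fixed $\sigma$.
\end{remark}

When the covariance is estimated, signal detection has the following counterpart of Proposition \ref{p4}.

\begin{proposition}\label{p3}
Let $H\sim W_m(n_H,\Sigma+\lambda_Hvv^T)$ and $E\sim W_m(n_E,\Sigma)$ be independent, with $v^T\Sigma^{-1}v=1$, $m>1$ and $\nu=n_E-m>1$. Then
\[
\ell_1(E^{-1}H)=c_1(\lambda_H+1)F_{n_H,\nu+1}+c_2F_{m-1,\nu+2}+c_3+\Delta+R.
\]
The $F$ variates are independent, the $c_i$ and $\Delta$ are as in Proposition \ref{p4}, and $0\le R=O_p(\lambda_H^{-1})$ as $\lambda_H\to\infty$.
\end{proposition}

In \cite{JN}, Proposition \ref{p4} is written with the sign $\approx$, which is explained as covering two errors. The first is a truncation error $O_p(\omega^{-1/2})$. The second comes from replacing random terms of order $O_p\{(\omega+n_H)^{1/2}m^{1/2}n_E^{-3/2}\}$ by constants. Here $R=O_p(\omega^{-1})$ is the first error and $\Delta=O_p(1)$ is the second, so both orders are implied by Proposition \ref{p4} as stated above.

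The dependence on dimension is also recovered. If $\nu>3$ and $m,n_H\le\kappa\nu$, then \eqref{varbound} gives
\[
\var\Delta\le C_\kappa\,m(m+n_H)/n_E^3,
\]
with $C_\kappa$ depending only on $\kappa$. Once $\omega\ge m$, this is within the bound $Cm(\omega+n_H)/n_E^3$ that is argued, partly heuristically, in \cite{JN}. The same comparisons apply to Case 3, with $\lambda_Hn_H$ for $\omega$.

Because $R$ is non-negative and has an integrable bound, \eqref{rep} has two further consequences.

\begin{corollary}\label{cor}
In Case 4, for every $\omega$ and $t$,
\[
\Pr(\ell_1>t)\ge\Pr\Big\{\frac{m+n_H-1}{\nu+1}\,F_{m+n_H-1,\nu+1}(\omega)>t\Big\}.
\]
Moreover, as $\omega\to\infty$,
\begin{equation}\label{mean}
\E\,\ell_1=\frac{\omega+n_H}{\nu-1}+\frac{m-1}{\nu}+n_Hc_3+o(1).
\end{equation}
In Case 3, \eqref{mean} holds with $\lambda_Hn_H$ for $\omega$.
\end{corollary}

\begin{remark}
The constant that matches the mean is therefore $n_Hc_3$ rather than $c_3$. The calculation of this constant in the supplement of \cite{JN} does produce the factor $n_H$, but the factor is missing from the value stated there. The difference is a fixed shift and does not affect the orders of error. Replacing $c_3$ by $n_Hc_3$ in \eqref{main} centres $\Delta$.
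\end{remark}

\subsection{Canonical Correlations}

Write $F^\chi_{a,b}(c,n)$ for the mixture of $F_{a,b}(\omega)$ over $\omega\sim c\chi^2_n$.

\setcounter{proposition}{4}
\begin{proposition}\label{p5}
Let $r_1$ be the largest sample canonical correlation between groups of $p\le q$ variables, computed from $n+1$ independent and identically distributed Gaussian observations. Suppose that $\nu=n-p-q>1$ and that $\rho$ is the only non-zero population canonical correlation. Put $c=\rho^2/(1-\rho^2)$. Then
\[
\frac{r_1^2}{1-r_1^2}=c_1F^\chi_{q,\nu+1}(c,n)+c_2F_{p-1,\nu+2}+c_3+\Delta+R.
\]
The $F$ variates are independent, the $c_i$ and $\Delta$ are as in Proposition \ref{p4} with $(m,n_H,n_E)=(p,q,n-q)$, and $0\le R=O_p(1-\rho^2)$ as $\rho\to1$. If $p=1$, all terms but the first are zero.
\end{proposition}

\section{Numerical Comparison}

The main example in \cite{JN} has $m=5$, $n_H=4$ and $n_E=35$. The cross term discarded there has variance $4(m-1)(\omega+n_H)/\{\nu(\nu-1)(\nu-3)\}$, while the variance of $\Delta$ is given exactly by \eqref{varexact} below. Table \ref{sd} evaluates these two formulas; no simulation is involved. In this example $c_3=0.0046$ and $n_Hc_3=0.0184$.

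\begin{table}[h]
\centering
\begin{tabular}{lccc}
 & $\omega=10$ & $\omega=40$ & $\omega=160$\\[3pt]
Cross term in \cite{JN} & 0.098 & 0.173 & 0.334\\
$\Delta$ in \eqref{main} & 0.066 & 0.066 & 0.066
\end{tabular}
\caption{Standard deviations of the discarded terms.}
\label{sd}
\end{table}

\section{Discussion}

The approximating distributions in Propositions \ref{p1}--\ref{p5} are those of \cite{JN}, so the simulations reported there apply unchanged. In Cases 3--5 the errors are smaller only because the same distribution is coupled more closely to $\ell_1$. As functions of $\omega$, the term $c_2F_{m-1,\nu+2}$ and the error $\Delta$ are both of order one. They separate when $\nu$ is large, since the first is then of order $\nu^{-1}$ and the second of order $\nu^{-3/2}$. Identity \eqref{rep} keeps every term of order one, whatever the value of $\nu$. Our bound on $R$ is useful only when the signal exceeds the largest noise eigenvalue, and we make no claim about accuracy for weak signals.

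\appendix

\section{Proofs of Propositions \ref{p1} and \ref{p2}}

The following deterministic lemma serves all five cases. It is proved in Appendix \ref{aux}.

\begin{lemma}\label{schur}
Let $y\ne0$, and let $G$ be symmetric and non-negative definite with largest eigenvalue $\gamma$. Put
\[
a=\|y\|^2,\qquad g=y^TGy/a,\qquad h=\|Gy\|^2/a-g^2,\qquad R=\ell_1(yy^T+G)-a-g.
\]
Then $0\le R\le\gamma$. If $a\ge2\gamma$, then also
\[
R\le2\gamma^2/a,\qquad |R-h/a|\le2\gamma^3/a^2.
\]
\end{lemma}

Let $\theta$ denote $\lambda_H$ in Case 1 and $\omega$ in Case 2. If $m=1$, then $\ell_1=a$ and there is nothing to prove, so let $m>1$. After a rotation $v=e_1$, and $H=X^TX$ with $X=(y,\ \sigma\Xi)$. Here $\Xi$ is an $n_H\times(m-1)$ standard Gaussian matrix independent of the column $y$, and $a=\|y\|^2$ has the stated law. Hence
\[
\ell_1(H)=\ell_1(XX^T)=\ell_1(yy^T+\sigma^2\Xi\Xi^T).
\]
Given $y$, multiplying $X$ on the left by an orthogonal matrix does not change the law of $\Xi$. We may therefore take $y=a^{1/2}e_1$.

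Apply Lemma \ref{schur} with $G=\sigma^2\Xi\Xi^T$. In terms of the rows $\xi_j$ of $\Xi$,
\[
g=\sigma^2B,\qquad h=\sigma^4BD,\qquad\text{where}\quad B=\|\xi_1\|^2,\quad D=\sum_{j\ge2}(\xi_j^T\xi_1)^2/\|\xi_1\|^2.
\]
Given $\xi_1$, the law of $D$ is $\chi^2_{n_H-1}$, so $a$, $B$ and $D$ are independent. Finally, $\gamma=O_p(\sigma^2)$ and $1/a=O_p(1/\theta)$. Thus $a\ge2\gamma$ with probability tending to one, and $R=h/a+O_p(\sigma^6/\theta^2)$. \qed

\section{Proofs of Propositions \ref{p3}, \ref{p4} and \ref{p5}}

We need one fact about $E$, also proved in Appendix \ref{aux}.

\begin{lemma}\label{regr}
Let $E\sim W_m(n_E,I)$ with $m>1$ and $\nu=n_E-m\ge0$, and let $w=E^{-1}e_1$. Then
\[
e_1^Tw=1/S,\qquad \|w\|^2=(1+B'/S')/S^2,
\]
where $S\sim\chi^2_{\nu+1}$, $S'\sim\chi^2_{\nu+2}$ and $B'\sim\chi^2_{m-1}$ are independent functions of $E$.
\end{lemma}

\subsection{Proof of Proposition \ref{p4}}

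\textit{The identity.} The eigenvalues of $E^{-1}H$ are unchanged by whitening, so let $\Sigma=I$. Write $H=X^TX$. The mean of $X$ has rank one, and a left rotation of $X$ confines it to the first row $x$. Thus $H=xx^T+K$, where $K\sim W_m(n_H-1,I)$, $\|x\|^2\sim\chi^2_m(\omega)$, and $x,K,E$ are independent.

Given $x$, conjugate $H$ and $E$ by an orthogonal matrix that takes $x$ to $\|x\|e_1$. This changes neither $\ell_1$ nor the law of $(K,E)$. We may therefore assume that
\begin{equation}\label{model}
H=(A+B)\,e_1e_1^T+K,\qquad A=(\omega^{1/2}+\eta)^2,
\end{equation}
where $\eta\sim N(0,1)$, $B\sim\chi^2_{m-1}$, $K$ and $E$ are independent.

Take $w,S,S',B'$ from Lemma \ref{regr} and set $D=w^TKw/\|w\|^2$. Given $E$, the law of $D$ is $\chi^2_{n_H-1}$. So the six variates are independent, with the laws in \eqref{six}. Now $E^{-1}H$ is similar to $E^{-1/2}HE^{-1/2}=yy^T+G$, with
\[
y=(A+B)^{1/2}E^{-1/2}e_1,\qquad G=E^{-1/2}KE^{-1/2}.
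\]
In the notation of Lemma \ref{schur},
\[
a=\frac{A+B}{S},\qquad g=\frac{w^TKw}{e_1^Tw}=\frac{D\,(1+B'/S')}{S}.
\]
This is \eqref{rep}. Only $A$ depends on $\omega$, and $A/\omega\to1$ almost surely. Eventually, then, $a\ge2\gamma$ and
\begin{equation}\label{Rbound}
0\le R\le2\gamma^2S/A,
\end{equation}
which proves (a).

\medskip
\textit{The two $F$ variates.} The fraction in \eqref{rep} equals
\[
\frac{A+D}{S}+\frac{B}{S'}+T_1+T_2,\qquad T_1=B\Big(\frac1S-\frac1{S'}\Big),\quad T_2=\frac{DB'}{SS'}.
\]
The first two terms are independent, and they are $c_1F_{n_H,\nu+1}(\omega)$ and $c_2F_{m-1,\nu+2}$. This gives \eqref{main} with $\Delta=T_1+T_2-c_3$, which does not involve $\omega$.

\medskip
\textit{Moments of $\Delta$.} The moments of $\chi^2_j$ of orders $1,2,-1,-2$ are $j$, $j(j+2)$, $1/(j-2)$ and $1/\{(j-2)(j-4)\}$. By independence, $\E T_1=c_3$ and $\E T_2=(n_H-1)c_3$. For $\nu>3$, put $Q=\nu(\nu-1)(\nu-2)(\nu-3)$. In the same way,
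\begin{gather*}
Q\,\E T_1^2=(m^2-1)(4\nu-9),\qquad Q\,\E T_2^2=(m^2-1)(n_H^2-1),\\
Q\,\E T_1T_2=(m-1)^2(n_H-1).
\end{gather*}
Subtracting $Q(n_Hc_3)^2$ from $Q\,\E(T_1+T_2)^2$ gives
\begin{equation}\label{varexact}
\begin{split}
Q\var\Delta={}&(m^2-1)(4\nu-10)+2(m-1)\{n_H^2+(m-1)(n_H-1)\}\\
&+(m-1)^2n_H^2\,\frac{4\nu-6}{\nu(\nu-1)}.
\end{split}
\end{equation}
Each of the three terms is at most the corresponding term in the numerator of \eqref{varbound}. This proves (b). \qed

\subsection{Proofs of Propositions \ref{p3} and \ref{p5}}

Both problems are mixtures of Case 4. For Case 3 this was shown in Section \ref{defs}, with $\omega=\lambda_H\|f\|^2$.

For Case 5, pass to canonical coordinates and remove the sample mean by an orthogonal transformation. The data become matrices $Y_1$ and $Y_2$, of sizes $n\times p$ and $n\times q$, with
\[
Y_1=\rho\,ue_1^T+N\Phi^{1/2},\qquad \Phi=\operatorname{diag}(1-\rho^2,1,\dots,1).
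\]
Here $Y_2$ and $N$ are independent and standard Gaussian, and $u$ is the first column of $Y_2$. Let $P$ be the orthogonal projection onto the column space of $Y_2$, and put $H=Y_1^TPY_1$ and $E=Y_1^T(I-P)Y_1$. The squared sample canonical correlations are the eigenvalues of $(H+E)^{-1}H$, so $r_1^2/(1-r_1^2)=\ell_1(E^{-1}H)$. Given $Y_2$, and since $Pu=u$, the matrices
\[
H\sim W_p(q,\Phi,c\|u\|^2e_1e_1^T),\qquad E\sim W_p(n-q,\Phi)
\]
are independent. If $p=1$, their ratio is exactly $c_1F^\chi_{q,\nu+1}(c,n)$. Otherwise we are in Case 4 with $\omega=c\|u\|^2$.

In either problem we may thus use \eqref{model} with $\omega=\theta U$, where $U$ is independent of $(\eta,B,K,E)$. In Case 3, $\theta=\lambda_H$ and $U\sim\chi^2_{n_H}$; in Case 5, $\theta=c$ and $U\sim\chi^2_n$. Only the law of $A$ has changed. Since $A/\theta\to U>0$ almost surely, \eqref{Rbound} gives $R=O_p(1/\theta)$.

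It remains to identify the first term. Given $\omega$, we have $A+D\sim\chi^2_{n_H}(\omega)$. In Case 5 this makes $(A+D)/S$ equal to $c_1F^\chi_{q,\nu+1}(c,n)$ by definition. In Case 3, $A+D$ has the law of $\|\lambda_H^{1/2}f+f'\|^2$, with $f'$ an independent copy of $f$, and this law is $(\lambda_H+1)\chi^2_{n_H}$. \qed

\subsection{Proof of Corollary \ref{cor}}

By \eqref{rep}, $\ell_1\ge(A+B+D)/S$, which gives the bound on power. Next, $0\le R\le\gamma\le\operatorname{tr}(E^{-1}K)$. This trace does not depend on $\omega$, and its mean $m(n_H-1)/(\nu-1)$ is finite, by Lemma \ref{regr} applied to each diagonal entry of $E^{-1}$. As $R\to0$ almost surely, dominated convergence gives $\E R\to0$. Now take expectations in \eqref{main}, or in Proposition \ref{p3}. \qed

\section{Proofs of the Auxiliary Lemmas}\label{aux}

\begin{proof}[Proof of Lemma \ref{schur}]
In dimension one $R=h=0$. Otherwise, choose a basis in which $y=a^{1/2}e_1$, so that
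\[
G=\begin{pmatrix}g&b^T\\ b&G_{22}\end{pmatrix},\qquad h=\|b\|^2\le\gamma^2.
\]
The variational principle gives $a+g\le\ell_1\le a+\gamma$, and hence $0\le R\le\gamma$. Let $a\ge2\gamma$. The eigenvalues of $G_{22}$ lie in $[0,\gamma]$, so those of $\ell_1I-G_{22}$ lie in $[a-\gamma,a+\gamma]$ and are positive. The Schur complement of this block in the singular matrix $\ell_1I-yy^T-G$ must vanish. That is,
\[
R=b^T(\ell_1I-G_{22})^{-1}b\in\Big[\frac{h}{a+\gamma},\ \frac{h}{a-\gamma}\Big].
\]
Both bounds follow, since $a-\gamma\ge a/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{regr}]
Write $E=Z^TZ$ with $Z=(z,\ Z_2)$ standard Gaussian, and put $V=Z_2^TZ_2$. Regress the column $z$ on $Z_2$, with coefficient vector $\beta$ and residual sum of squares $S$. The normal equations give
\[
E\binom{1}{-\beta}=Z^T(z-Z_2\beta)=Se_1,\qquad\text{so}\qquad w=\frac1S\binom{1}{-\beta}.
\]
Given $Z_2$, least squares theory shows that $S\sim\chi^2_{\nu+1}$ and $\zeta=V^{1/2}\beta\sim N(0,I_{m-1})$ are independent. Hence $S$, $\zeta$ and $V$ are independent. Moreover $\|\beta\|^2=B'/S'$, where
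\[
B'=\|\zeta\|^2\sim\chi^2_{m-1},\qquad S'=\|\zeta\|^2/\zeta^TV^{-1}\zeta.
\]
We have just shown that $1/(e_1^TE^{-1}e_1)\sim\chi^2_{n_E-m+1}$, a fact that is trivial when $m=1$. By rotational invariance, it holds with any fixed unit vector in place of $e_1$. Apply it to $V\sim W_{m-1}(n_E,I)$, conditionally on $(S,\zeta)$. This gives $S'\sim\chi^2_{\nu+2}$, independently of $(S,B')$.
\end{proof}

\end{document}
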